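\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}

\title{The longest induced cycle in a sparse random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frieze and Jackson proved in 1987 that $G(N,c/N)$ has induced cycles of linear length when $c$ is large. Dragani\'c, Glock and Krivelevich later found the leading order of the maximal length as $c\to\infty$. We determine the exact asymptotic length for every fixed, sufficiently large $c$: the lengths of the longest induced cycle and of the longest induced path, divided by $N$, converge in probability to a constant $h(c)$, which we compute from a two-dimensional distributional recursion. This constant lies strictly below the first moment bound. We also find the exponential growth rate of the number of induced cycles of each linear length, and we extend the results to configuration models with Poisson limiting degrees.
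\end{abstract}

\section{Introduction}

A set of vertices of a graph is an induced path, or an induced cycle, if the subgraph it spans is a path, or a cycle. We measure lengths by numbers of vertices. This paper concerns the longest induced cycle, also called the largest hole, of the Erd\H{o}s--R\'enyi graph $G(N,p)$ in the sparse regime $Np\to c$. The main result, Theorem~\ref{th:main}, is a law of large numbers for its length, with an explicit limit, for every $c$ larger than an absolute constant.

\bigskip

The limit is defined through a recursion on probability laws. Put
\[
\bar\alpha=\frac{3\ln c}{c},\qquad \bar t=\frac{4\ln c}{c}.
\]
Let $(P,Y)$ be a random vector in $[0,1]\times[0,\infty)$ with $\E Y=1$. Let $(P_i,Y_i)_{1\le i\le J}$ be independent copies of it, whose number $J$ is an independent Poisson variable of mean $c$. Set
\[
W_1=\frac{e^{c\E P}}{c}\sum_{i}Y_i\prod_{l\ne i}(1-P_l),
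\qquad
W_2=\frac{e^{c\E P}}{c^2}\sum_{i\ne j}Y_iY_j\prod_{l\ne i,j}(1-P_l),
\]
the second sum being over ordered pairs. For $t\in[0,\bar t\,]$, consider the map
\begin{equation}\label{eq:rec}
\text{law of }(P,Y)\ \longmapsto\ \text{law of }\Big(\frac{tW_2}{1+tW_2},\ \frac{rW_1}{1+tW_2}\Big),
\end{equation}
where $r$ is chosen so that the new second coordinate has mean $1$.

We show in Section~\ref{sec:rec} that, for large $c$, the iterates of this map started from $(P,Y)=(0,1)$ converge geometrically fast. Write $a(t)$ and $r(t)$ for the limiting values of $\E P$ and $r$. The function $a$ is continuous and strictly increasing, and its range contains $[0,\bar\alpha]$. We can therefore define two functions on $[0,\bar\alpha]$ by
\begin{equation}\label{eq:Theta}
\Theta\big(a(t)\big)=c\,a(t)-\ln c+\ln r(t),\qquad s(\alpha)=-\int_0^\alpha\Theta(u)\,\mathrm{d}u .
\end{equation}
The function $s$ is strictly concave and has a unique zero in $(0,\bar\alpha]$, which we denote by $h=h(c)$.

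\begin{theorem}\label{th:main}
There is a constant $c_0$ such that the following holds whenever $Np\to c>c_0$. Let $\mathcal H_N$ be either the length of the longest induced cycle of $G(N,p)$ or the length of its longest induced path. Then
\[
\frac{\mathcal H_N}{N}\ \longrightarrow\ h(c)\qquad\text{in probability.}
\]
Moreover, for $0<\alpha_1<\alpha_2<h(c)$, the number $\mathcal C_N$ of induced cycles with length in $[\alpha_1N,\alpha_2N]$ satisfies
\[
\frac1N\ln \mathcal C_N\ \longrightarrow\ \max_{[\alpha_1,\alpha_2]}s\qquad\text{in probability.}
\]
The same conclusions hold for $G(N,m)$ with $2m/N\to c$, and for configuration models with limiting degree distribution $\mathrm{Poisson}(c)$.
\end{theorem}

The recursion lends itself to expansions. For instance, as $c\to\infty$,
\begin{equation}\label{eq:exp}
h(c)=\frac{2\ln c}{c+1}-\frac{4\ln^3c}{c^3}+O\Big(\frac{\ln^2c}{c^3}\Big).
\end{equation}
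The second term is absent from the first moment bound, which is therefore not sharp.

\bigskip

Frieze and Jackson \cite{FJ} obtained induced cycles of linear length for large $c$. {\L}uczak \cite{Luc} and Suen \cite{Suen} extended linear lower bounds to every $c>1$, with a constant equivalent to $\ln c/c$ as $c\to\infty$. Enriquez, Faraud, M\'enard and Noiry \cite{EFMN} computed the exact output of the Frieze--Jackson algorithm in a general configuration model. The closest earlier result is that of Dragani\'c, Glock and Krivelevich \cite{DGK}: with high probability, $\mathcal H_N/N$ lies between $(2-o_c(1))\ln c/c$ and $(2+o_c(1))\ln c/c$. We refer to \cite{DLKM} for recent work on pseudorandom graphs.

We are not aware of an earlier proof that $\mathcal H_N/N$ converges, for any $c>1$. For cycles that need not be induced, such a limit was found by Anastos and Frieze \cite{AF} for large $c$, and by Anastos \cite{Ana} for $c\ge20$. Our constant $c_0$ is very large, and we make no claim about small $c$ or about non-Poisson degree distributions.

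\bigskip

The proof uses neither an exploration nor the second moment method. We study a Gibbs measure on unions of long induced paths, and argue in three steps.
\begin{itemize}
\item Deleting vertices can only decrease the partition function. This lets us count the configurations that overlap a Gibbs sample as if that sample had been planted. As a consequence, two samples have a small overlap whenever the entropy is positive.
\item When overlaps are small, adding one vertex to the graph forces the marginals to satisfy \eqref{eq:rec}. This identifies the derivative of the entropy.
\item Sporadic longer cycles, which carry no entropy, escape the previous steps. We exclude them by showing that they would create positive entropy in a slightly larger graph.
\end{itemize}

Several ideas are borrowed. The picture of isolated solutions that disappear when the replica symmetric entropy vanishes is that of the locked constraint satisfaction problems of Zdeborov\'a and M\'ezard \cite{ZM}. Ordinary cycles were counted by the non-rigorous cavity method in \cite{MS}. Proving replica symmetry through a contracting cavity recursion goes back to Talagrand \cite{Tal}. We combine it with the pinning argument of Montanari \cite{Mon}, in the spirit of \cite{CKPZ,CP,WYYZ}. The final step, which links many paths into one cycle, is adapted from \cite{DGK}.

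\bigskip

Section~\ref{sec:gibbs} introduces the Gibbs measure and states Theorem~\ref{th:sets}, the counterpart of Theorem~\ref{th:main} for unions of long paths. Section~\ref{sec:analysis} proves it and then passes to induced cycles. Section~\ref{sec:comp} establishes \eqref{eq:exp} and compares $h(c)$ with earlier bounds. Section~\ref{sec:config} treats the other random graph models. Throughout, $c$ is larger than a sufficiently large absolute constant, and ``w.h.p.'' means with probability tending to $1$ as $N\to\infty$.

\section{Sampling unions of induced paths}\label{sec:gibbs}

A set $S$ of vertices of a graph $G$ is \emph{admissible} if $G[S]$ has maximum degree at most $2$. For $v\in S$, let $\ell_v=2-\deg_{G[S]}(v)$ be the number of \emph{loose ends} at $v$, and let $\ell(S)=\sum_{v\in S}\ell_v$. The components of $G[S]$ are $\ell(S)/2$ paths and some cycles. The expected number of cycles of any fixed length in $G(N,p)$ is bounded, so w.h.p.\ this graph has only $o(N)$ vertex-disjoint cycles. Hence w.h.p.\ every admissible set has $\ell(S)/2+o(N)$ components.

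Let $s_+$ be equal to $s$ on $[0,h]$ and to $0$ on $[h,\infty)$.

\begin{theorem}\label{th:sets}
Let $G=G(N,p)$ with $Np\to c>c_0$. Let $\eta>0$, and let $\delta_N\to0$.
\begin{enumerate}
\item[(i)] For every $\alpha\in(0,h)$, w.h.p.\ there are at least $e^{N(s(\alpha)-\eta)}$ admissible sets with $\big||S|/N-\alpha\big|\le\eta$ and $\ell(S)\le\eta N$.
\item[(ii)] W.h.p., for every $k$, there are at most $e^{N(s_+(k/N)+\eta)}$ admissible sets with $|S|=k$ and $\ell(S)\le\delta_NN$.
\item[(iii)] W.h.p.\ there is no admissible set with $|S|\ge(h+\eta)N$ and $\ell(S)\le\delta_NN$.
\end{enumerate}
\end{theorem}

Fix a $C^1$ function $\chi:[0,\infty)\to\mathbb R$ with bounded derivative and $\chi(0)=0$. It will serve as a test function. For $\theta\in\mathbb R$ and $\eps\in(0,1)$, give an admissible set the weight
\[
w(S)=e^{N\chi(|S|/N)+\theta|S|}\prod_{v\in S}\frac{\eps^{\ell_v}}{\ell_v!},
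\]
and give weight $0$ to the other sets. Let $Z(G)=\sum_Sw(S)$, and write $\langle\cdot\rangle$ for the expectation under the Gibbs measure $w/Z$. We keep the same $N$ in this formula when $G$ has a different number of vertices.

Adding to $S$ a vertex with $j\le2$ neighbours $u_1,\dots,u_j$ in $S$ multiplies the product in $w(S)$ by
\begin{equation}\label{eq:insert}
\frac{\eps^{2-j}}{(2-j)!}\prod_{i=1}^j\frac{\ell_{u_i}}{\eps}\ \le\ \frac4{\eps^2}.
\end{equation}
Therefore, for every vertex $v$,
\begin{equation}\label{eq:mono}
Z(G-v)\le Z(G)\le\big(1+4\eps^{-2}e^{\theta+\|\chi'\|_\infty}\big)\,Z(G-v).
\end{equation}
By vertex exposure and Azuma's inequality, $\ln Z-\E\ln Z=o(N)$ in probability for $G=G(N,p)$.

The function $N^{-1}\E\ln Z$ is convex in $(\theta,\ln\eps)$, nondecreasing in both variables, and lies between $0$ and $\ln(1+e^{\theta+\|\chi'\|_\infty})$. Every sequence of values of $N$ thus has a subsequence along which
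\[
\frac1N\ln Z\ \longrightarrow\ F(\theta,\eps)\quad\text{in probability, for all }(\theta,\eps),
\]
with $F$ deterministic. It is enough to prove the statements of Theorem~\ref{th:sets} along such subsequences, so we fix one and put
\[
f(\theta)=\lim_{\eps\downarrow0}F(\theta,\eps).
\]
This function is convex, nondecreasing and nonnegative, and it tends to $0$ at $-\infty$.

In the next statement, $\alpha$ is the density of a Gibbs sample, $e^\vartheta$ is the factor gained by inserting one vertex, and $\Sigma$ is the entropy per vertex.

\begin{prop}\label{prop:key}
Suppose that $f$ is differentiable at $\theta$, and set
\[
\alpha=f'(\theta),\qquad \vartheta=\theta+\chi'(\alpha),\qquad \Sigma=f(\theta)-\theta\alpha-\chi(\alpha).
\]
\begin{enumerate}
\item[(a)] For every $\eta>0$, w.h.p.\ there are at least $e^{N(\Sigma-\eta)}$ admissible sets with $\big||S|/N-\alpha\big|\le\eta$ and $\ell(S)\le\eta N$.
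\item[(b)] If $\alpha>0$, then $c\alpha\le\vartheta+\ln c$.
\item[(c)] If $\alpha=0$ and $\vartheta<\Theta(0)+\frac12$, then $\vartheta\le\Theta(0)$.
\item[(d)] If $0<\alpha<\bar\alpha$, $\vartheta<\Theta(\alpha)+\frac12$ and $\Sigma>\max\{0,s(\alpha)-\alpha\}$, then $\vartheta=\Theta(\alpha)$.
\end{enumerate}
\end{prop}

Theorem~\ref{th:sets} will follow by choosing $\chi$ close to $-s$.

\section{Analysis of the Gibbs measure}\label{sec:analysis}

\subsection{The recursion}\label{sec:rec}

In this subsection, $C$ and the constants in $O(\cdot)$ are absolute, and $\|\cdot\|$ is the $L^2$ norm.

We first extend \eqref{eq:rec} to laws $\mu$ of $m=(P,Y)\in[0,1]\times[0,\infty)$ with $\E Y\le1$. Given a Poisson sample $(m_i)_{i\le J}$ as before, define
\begin{equation}\label{eq:W}
W(x)=e^{c\E P+(1-\E Y)x}\prod_{i\le J}\Big(1-P_i+\frac{xY_i}{c}\Big)=\sum_{j\ge0}W_j\frac{x^j}{j!}.
\end{equation}
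The $W_j$ are nonnegative, and $W_1,W_2$ agree with the earlier definition when $\E Y=1$. For $t,r\ge0$, put
\[
z=1+tW_2,\qquad \hat m=(\hat P,\hat Y)=\Big(\frac{tW_2}{z},\frac{rW_1}{z}\Big),\qquad \psi=\E\frac{W_1}{z},
\]
and let $\cT_{t,r}\mu$ be the law of $\hat m$. We will repeatedly use the identity
\begin{equation}\label{eq:poisson}
\E\prod_{i\le J}\big(1+\varphi(m_i)\big)=e^{c\,\E\varphi(m)},
\end{equation}
valid for integrable complex $\varphi$. It gives $\E W(x)=e^x$, that is, $\E W_j=1$ for all $j$.

Let $B=32e^{768}$. We say that $\mu$ is \emph{tame} if
\[
\E P^2\le 128/c,\qquad \E Y\le1,\qquad \E Y^4\le B .
\]

\begin{lemma}\label{lem:moment}
Suppose that $\E P^2\le128/c$, $\E Y\le1$ and $\E Y^4<\infty$. If $\E Y^4\le16\,\E W_1^4$, then $\mu$ is tame. If $\mu$ is tame, then $16\,\E W_1^4\le B$.
\end{lemma}

\begin{proof}
Let $M=\max\{1,\E Y^4\}$. By \eqref{eq:poisson}, $\E[W(x_1)\cdots W(x_4)]$ is the exponential of a multilinear polynomial in $x_1,\dots,x_4$. Its constant term is
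\[
c\,\E[(1-P)^4-1+4P]\le6c\,\E P^2\le768 .
\]
The coefficient of each $x_l$ is $1-\E Y+\E[Y(1-P)^3]\in[0,1]$. The coefficient of a product of $j\ge2$ variables is $c^{1-j}\E[Y^j(1-P)^{4-j}]\le M^{j/4}/c$. Extracting the coefficient of $x_1x_2x_3x_4$ gives a sum over the $15$ partitions of $\{1,2,3,4\}$, whence
\[
16\,\E W_1^4\le\frac B2\Big(1+\frac{14M}{c}\Big).
\]
Both claims follow when $c\ge14B$.
\end{proof}

We measure the discrepancy between $m=(P,Y)$ and $m'=(P',Y')$ by
\[
d(m,m')=c\,(P-P')^2+\frac1c\,(Y-Y')^2+(PY'-P'Y)^2 .
\]
The last term is what makes the estimates close although $Y$ is unbounded. Given a coupling $\nu$ of two laws, we build $W$ and $W'$ from the same Poisson sample of pairs $(m_i,m_i')$ with law $\nu$.

\begin{lemma}\label{lem:contract}
Let $\nu$ be a coupling of two tame laws, and let $\Delta=\nu(d)$. Then $\|W_jW_k'\|=O(1)$ for $j,k\in\{1,2\}$. If the two outputs are computed with parameters $(t,r)$ and $(t',r')$ in $[0,\bar t\,]\times[0,2]$, then
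\begin{align}
\E\big[zz'\,d(\hat m,\hat m')\big]^{1/2}&\le\tfrac14\sqrt\Delta+C\sqrt c\,|t-t'|+C|r-r'|,\label{eq:c1}\\
|\psi-\psi'|&\le C\big(\bar t\sqrt\Delta+|t-t'|\big),\label{eq:c2}\\
\big|\E\hat P-\E\hat P'-(t-t')\big|&\le C\,\bar t\,\big(\bar t\sqrt\Delta+|t-t'|\big).\label{eq:c3}
\end{align}
\end{lemma}

\begin{proof}
For a complex function $\varphi$, let $\cE(\varphi)=e^{-c\nu(\varphi)}\prod_{i\le J}(1+\varphi(m_i,m_i'))$. Then $\E\,\cE(\varphi)=1$ and
\begin{equation}\label{eq:prod}
\cE(\varphi)\,\cE(\tilde\varphi)=e^{c\nu(\varphi\tilde\varphi)}\,\cE(\varphi+\tilde\varphi+\varphi\tilde\varphi).
\end{equation}
So the $L^2$ inner product of $\cE(\varphi)$ and $\cE(\tilde\varphi)$ is the exponential of $c$ times that of $\varphi$ and $\tilde\varphi$. If $c\|\varphi\|^2$ and $c\|\tilde\varphi\|^2$ are at most $A$, it follows that $\|\cE(\varphi)\|^2\le e^A$ and
\begin{equation}\label{eq:fock}
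\|\cE(\varphi)-\cE(\tilde\varphi)\|^2=\sum_{j\ge1}\frac{c^j}{j!}\|\varphi^{\otimes j}-\tilde\varphi^{\otimes j}\|^2\le(1+A)e^A\,c\,\|\varphi-\tilde\varphi\|^2 .
\end{equation}

Let $|x|=|y|=1$, and put $\varphi_x=xY/c-P$, $\varphi'_y=yY'/c-P'$ and $\varphi_{x,y}=\varphi_x+\varphi_y'+\varphi_x\varphi'_y$. By tameness, these three functions have squared norm $O(1/c)$. We have
\[
W(x)=e^x\cE(\varphi_x),\qquad W(x)W'(y)=e^{x+y+c\nu(\varphi_x\varphi'_y)}\cE(\varphi_{x,y}).
\]
In particular $\|W(x)W'(y)\|=O(1)$, and $\|W(x)-W'(x)\|=O(\sqrt\Delta)$ by \eqref{eq:fock}. With $V=PY'-P'Y$, a direct computation gives
\[
\varphi_x\varphi'_y-\varphi_y\varphi_x'=\frac{x-y}{c}\,V,\qquad
\varphi_{x,y}-\varphi_{y,x}=\frac{x-y}{c}\,(Y-Y'+V).
\]
Hence $\|W(x)W'(y)-W(y)W'(x)\|=O(\sqrt\Delta)$, again by \eqref{eq:fock}. Cauchy's formula now yields $\|W_jW_k'\|=O(1)$ and
\[
\|W_1-W_1'\|+\|W_2-W_2'\|+\|W_1W_2'-W_1'W_2\|=O(\sqrt\Delta).
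\]

Let $\hat V=\hat P\hat Y'-\hat P'\hat Y$. The identities
\[
zz'(\hat P-\hat P')=tW_2-t'W_2',\qquad zz'\hat V=tr'W_1'W_2-t'rW_1W_2',
\]
\[
zz'(\hat Y-\hat Y')=rW_1-r'W_1'-zz'\hat V,
\]
together with $zz'\ge1$, show that the left-hand side of \eqref{eq:c1} is at most
\[
C\big(\bar t\sqrt c+c^{-1/2}\big)\sqrt\Delta+C\sqrt c\,|t-t'|+C|r-r'| .
\]
This proves \eqref{eq:c1}, since $\bar t\sqrt c\to0$ as $c\to\infty$. Finally,
\[
\psi-\psi'=\E\,\frac{W_1-W_1'}{zz'}+\E\,\frac{t'W_1W_2'-tW_1'W_2}{zz'},\qquad
\E\hat P-\E\hat P'=\E\,\frac{tW_2-t'W_2'}{zz'} .
\]
Since $\E W_j=\E W'_j=1$ and $\|1-1/(zz')\|\le\|tW_2+t'W_2'\|=O(\bar t)$, we obtain \eqref{eq:c2} and \eqref{eq:c3}.
\end{proof}

Taking the diagonal coupling, we see that every tame law satisfies, for all $t\ge0$,
\begin{equation}\label{eq:basic}
\E W_1^4+\E W_2^4=O(1),\qquad \|\hat P\|\le Ct,\qquad 1-Ct\le\psi\le1 .
\end{equation}

\begin{lemma}\label{lem:fixed}
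For each $t\in[0,\bar t\,]$ there is a unique pair $(r,\mu)$ such that $r\in[0,2]$ and $\mu$ is a tame fixed point of $\cT_{t,r}$ with $\E Y=1$. It is the limit of the iteration \eqref{eq:rec}. The functions $r(t)$ and $a(t)=\E_\mu P$ satisfy $a(0)=0$, $1\le r(t)\le1+Ct$, and
\[
|r(t)-r(t')|\le C|t-t'|,\qquad |a(t)-a(t')-(t-t')|\le C\bar t\,|t-t'| .
\]
Moreover, let $\mu_j$ be tame fixed points for parameters $(c_j,t_j,r_j)\to(c,t,r)$, with $t\le\bar t$, $r\le2$ and $\E_{\mu_j}Y\to1$. Then $r=r(t)$ and $\E_{\mu_j}P\to a(t)$.
\end{lemma}

\begin{proof}
In \eqref{eq:rec} we have $r=1/\psi$, which lies in $[1,1+Ct]$ for a tame input. By \eqref{eq:basic} and Lemma~\ref{lem:moment}, the output is then tame too.

For two tame laws, let $\Delta_*$ be the infimum of $\nu(d)$ over their couplings. It dominates $1/c$ times their squared $L^2$-Wasserstein distance. By \eqref{eq:c2}, the normalising constants of the two laws differ by at most $C\bar t\sqrt{\Delta_*}$. By \eqref{eq:c1}, one step of \eqref{eq:rec} therefore multiplies $\sqrt{\Delta_*}$ by at most $1/2$. So the iterates converge geometrically.

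Tame laws are tight, tameness passes to weak limits, and the means of $P$ and $Y$ converge along weakly convergent tame sequences. The law of $\hat m$ is thus continuous in the parameters and in the tame input. In particular, the limit of the iterates is a tame fixed point with $\E Y=1$.

Consider two such fixed points, with parameters $(t,r)$ and $(t',r')$. The recursion maps a coupling of them to another coupling of them. So \eqref{eq:c1} gives $\sqrt{\Delta_*}\le C\sqrt c\,|t-t'|+C|r-r'|$, while \eqref{eq:c2} gives $|r-r'|\le C(\bar t\sqrt{\Delta_*}+|t-t'|)$. Together these yield
\[
|r-r'|\le C|t-t'|,\qquad \sqrt{\Delta_*}\le C\sqrt c\,|t-t'| .
\]
This proves uniqueness, and the estimate on $a$ follows from \eqref{eq:c3}. For the last claim, every weak limit point of $(\mu_j)$ is a tame fixed point of $\cT_{t,r}$ with $\E Y=1$, and uniqueness applies.
\end{proof}

Lemma~\ref{lem:fixed} justifies the definitions \eqref{eq:Theta}. It shows that $\Theta$ is continuous and strictly increasing, with $\Theta(0)=-\ln c$. Setting $\Phi(\alpha)=\alpha\ln c-c\alpha^2/2$, we have
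\begin{equation}\label{eq:Phi}
\Phi(\alpha)-\alpha\le s(\alpha)\le\Phi(\alpha)\qquad(0\le\alpha\le\bar\alpha).
\end{equation}
Hence $h$ is well defined, $h\le2\ln c/c$, and $0<\Theta(h)\le\ln c+1$. By the last claim of the lemma, $\Theta(\alpha)$ and $s(\alpha)$ are continuous in $c$ for $\alpha<\bar\alpha$. Since $s$ changes sign at $h$, the function $h(c)$ is continuous as well.

\subsection{The overlap of two samples}

Let $G=G(n,p)$ with $n=N(1+o(1))$. For $\alpha\in[0,1]$ and $\delta\in[\eps,1/2]$, let $\cA_\delta$ be the family of admissible sets with $\big||S|/N-\alpha\big|\le\delta$ and at most $\delta N$ components. Let
\[
Z_S=\sum_{S'\in\cA_\delta,\ |S\cap S'|\ge128N/c}w(S').
\]

\begin{lemma}\label{lem:overlap}
There is a constant $C_1$, depending only on $c$ and on an upper bound for $|\theta|+\|\chi'\|_\infty$, such that
\[
\limsup\frac1N\ln\E\big\langle\mathbf 1_{S\in\cA_\delta}\,Z_S\big\rangle\le\theta\alpha+\chi(\alpha)+\max\{0,\Phi(\alpha)-32\alpha\}+C_1\sqrt\delta .
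\]
\end{lemma}

\begin{proof}
Write $S'=I\cup U$ with $I\subset S$ and $U\cap S=\emptyset$. For fixed $U$, the weight of $S$ and the event $S\in\cA_\delta$ depend only on $G-U$. Moreover $Z(G)\ge Z(G-U)$ by \eqref{eq:mono}. Consequently
\begin{equation}\label{eq:dom}
\E\big\langle\mathbf 1_{S\in\cA_\delta}Z_S\big\rangle\le\sum_U\E\Bigg[\sum_{S\in\cA_\delta,\ S\cap U=\emptyset}\frac{w(S)}{Z(G-U)}\ \sum_{I\subset S}\E\big[w(I\cup U)\,\big|\,G-U\big]\Bigg],
\end{equation}
where $k=|U|$ and $i=|I|$ are restricted by $i\ge128N/c$ and $|i+k-\alpha N|\le\delta N$. The ratios $w(S)/Z(G-U)$ have total sum at most $1$. Up to a polynomial factor, it therefore suffices to bound $\binom nk$ times the innermost sum, for fixed $k$ and $i$, uniformly in $G-U$ and $S$. The edges meeting $U$ are independent of $G-U$.

\emph{The edges meeting $U$.} Attach two half-edges to each vertex of $U$, and one half-edge to each of the $\ell(I)$ loose ends of $I$. Every choice of new edges making $I\cup U$ admissible comes from a partial matching of these half-edges, with no pair inside $I$. If $\ell_v$ and $\ell'_v$ are the numbers of loose ends in $I$ and in $I\cup U$, the number of matchings giving this choice is
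\[
\prod_{v\in U}\frac{2}{\ell_v'!}\ \prod_{v\in I}\frac{\ell_v!}{\ell_v'!}\ \ge\ 2^k\prod_{v\in I\cup U}\frac1{\ell'_v!}.
\]
Let $\tilde p=p/(1-p)$. Give weight $\tilde p$ to each pair and weight $\delta\ge\eps$ to each unmatched half-edge. The total weight of the partial matchings is
\[
(2k)!\,[x^{2k}]\ e^{\delta x+\tilde px^2/2}(\delta+\tilde px)^{\ell(I)}.
\]
We bound this coefficient by evaluating the series at $x=\sqrt{2k/\tilde p}$ and dividing by $x^{2k}$; the result is also valid for $k=0$. Using $(2k)!/(2^kk!)\le\sqrt2\,(2k/e)^k$, we get
\begin{equation}\label{eq:edges}
\binom nk\,\E\big[w(I\cup U)\,\big|\,G-U\big]\le e^{N(\theta\alpha+\chi(\alpha)+O(\delta))}\,(n\tilde p)^k\,(1-p)^{ki+\binom k2}\,y^{\ell(I)},
\end{equation}
where $y=\delta+\sqrt{2k\tilde p}$. Here and in the rest of the proof, implicit constants may depend on the same quantities as $C_1$.

\emph{The choice of $I$.} List the vertices of $S$ component after component, following each path or cycle. If $I$ consists of $j$ intervals of this list, then $|\ell(I)-2j|\le2\delta N$. As $\delta\le y=O(1)$, we have $y^{\ell(I)}\le y^{2j}e^{O(\sqrt\delta)N}$. With $i'=|S|-i$, the number of such sets $I$ is $\binom{i-1}{j-1}\binom{i'+1}{j}\le(i(i'+1))^j/j!^2$. Thus
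\begin{equation}\label{eq:I}
\sum_{I\subset S,\ |I|=i}y^{\ell(I)}\le\exp\Big(2y\sqrt{i(i'+1)}+O(\sqrt\delta)N\Big).
\end{equation}

Put $u=k/N$ and $R=i/N$, so that $u+R=\alpha+O(\delta)$ and $i'/N\le u+2\delta$. By \eqref{eq:edges} and \eqref{eq:I}, the exponential rate of the quantity to be bounded is at most $\theta\alpha+\chi(\alpha)+O(\sqrt\delta)$ plus
\[
u\ln c-c\Big(uR+\frac{u^2}2\Big)+2u\sqrt{2cR}=u\Big(\ln c-\frac{c\alpha}2-\frac{cR}2+2\sqrt{2cR}\Big)+O(\delta).
\]
Since $cR\ge128$, we have $-cR/2+2\sqrt{2cR}\le-cR/4\le-32$. The lemma follows because $0\le u\le\alpha+\delta$.
\end{proof}

\subsection{The asymptotic law of the marginals}

Call $(\theta,\eps)$ \emph{regular} if $F$ is differentiable there. By convexity, almost every point is regular. At a regular point, set
\[
\alpha=\partial_\theta F,\qquad\beta=\partial_\eps F .
\]
Let $S$ be a Gibbs sample on $G(n,p)$, with $N\le n\le N+\sqrt N$. By \eqref{eq:mono}, $N^{-1}\ln Z$ still converges to $F$. Chernoff's bound, applied with slightly perturbed values of $\theta$ and $\ln\eps$, then gives
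\begin{equation}\label{eq:conc}
|S|/N\to\alpha,\qquad \ell(S)/N\to\eps\beta\qquad\text{in probability.}
\end{equation}
Define
\begin{equation}\label{eq:param}
\lambda=e^{\theta+\chi'(\alpha)},\qquad b=c\beta+\eps,\qquad\gamma=\frac\eps b,\qquad r=\lambda ce^{-c\alpha},\qquad t=\frac{rb^2}{2c}.
\end{equation}

\begin{lemma}\label{lem:cavity}
At every regular point, $\alpha\le t$ and $1-\gamma\le r$. Suppose in addition that $\alpha<\bar\alpha$, that $r\le2$, and that either $\alpha<128/c$ or
\begin{equation}\label{eq:gap}
F(\theta,\eps)-\theta\alpha-\chi(\alpha)>\max\{0,\Phi(\alpha)-32\alpha\}+C_1\sqrt\delta
\end{equation}
for some $\delta$ with $\max\{\eps,\eps\beta\}<\delta\le1/2$. Then $t\le4\alpha/3$, and $\cT_{t,r}$ has a tame fixed point with $\E P=\alpha$ and $\E Y=1-\gamma$.
\end{lemma}

\begin{proof}
\emph{Step 1: pinning.} Let $L=\lfloor\sqrt N\rfloor$. Choose $n$ uniformly in $\{N,\dots,N+L-1\}$ and, independently, $K$ uniformly in $\{1,\dots,L\}$. Let $G=G(n,p)$. Define the \emph{spin} of a vertex $v$ to be
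\[
X_v=(0,0)\ \text{ if }v\notin S,\qquad X_v=\Big(1,\frac{c\,\ell_v}{\eps b}\Big)\ \text{ if }v\in S .
\]
Let $\cM$ be the convex hull of the four possible spins. A \emph{state} is a value $\sigma$ of $(X_1,\dots,X_K)$. We write $\pi(\sigma)$ for its Gibbs probability, and
\[
m_v^\sigma=(P^\sigma_v,Y_v^\sigma)=\langle X_v\mid\sigma\rangle\in\cM .
\]

Given the state, finitely many other spins are asymptotically independent. Indeed, for fixed $n$, let $H_j$ be the conditional entropy of $X_{j+1}$ given $G,X_1,\dots,X_j$. By exchangeability of the labels, $H_j$ is nonincreasing, and it lies in $[0,\ln4]$. Take $q$ distinct vertices outside $\{1,\dots,K\}$. Given $G$ and $\sigma\sim\pi$, consider the relative entropy of the joint law of their spins with respect to the product of the marginals. Its expectation is $\sum_{j<q}(H_K-H_{K+j})$, whose average over $K$ is at most $q^2\ln4/L$. By Pinsker's inequality, the corresponding total variation distance tends to $0$ in probability.

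Draw two states $\sigma,\tau$ independently from $\pi$, and consider the empirical measures
\[
\mu_\sigma=\frac1{n-K}\sum_{v>K}\delta_{m_v^\sigma},\qquad
\nu_{\sigma\tau}=\frac1{n-K}\sum_{v>K}\delta_{(m^\sigma_v,m_v^\tau)} .
\]
Along a further subsequence, $\nu_{\sigma\tau}$ converges in distribution to a random probability measure $\nu$ on the compact set $\cM^2$. Its two marginals have the same distribution; call the first one $\mu$. By \eqref{eq:conc}, almost surely
\begin{equation}\label{eq:means}
\E_\mu P=\alpha,\qquad\E_\mu Y=1-\gamma .
\end{equation}

\emph{Step 2: adding a vertex.} Build $G^+=G(n+1,p)$ by adding a vertex $o$ to $G$, with neighbours $v_1,\dots,v_J$. W.h.p.\ none of them belongs to $\{1,\dots,K\}$, so states have the same meaning in $G$ and in $G^+$.

For points $m_1,\dots,m_J$ of $\cM$, define $W$ by \eqref{eq:W}, with $\E P$ and $\E Y$ replaced by the constants in \eqref{eq:means}. Let $S$ be a Gibbs sample on $G$, and put $\ell_v=0$ for $v\notin S$. By \eqref{eq:insert} and \eqref{eq:conc}, up to $o(1)$ in probability,
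\[
\frac{w(S\cup\{o\})}{w(S)}=\lambda\,[x^2]\,e^{\eps x}\prod_{i\le J}\Big(\mathbf 1_{v_i\notin S}+\frac{x\ell_{v_i}}{\eps}\Big)=t\,W_2(X_{v_1},\dots,X_{v_J}).
\]
Multiplying this ratio by $\ell_o$ replaces $[x^2]$ by $\eps[x^1]$. Multiplying it by the second coordinate of $X_o$ therefore gives $r\,W_1(X_{v_1},\dots,X_{v_J})$. These expressions are bounded and are affine in each spin.

Let $z_\sigma$ and $\hat m_\sigma$ be the values of $z$ and $\hat m$ computed from $m^\sigma_{v_1},\dots,m^\sigma_{v_J}$, and let $\bar z=\sum_\sigma\pi(\sigma)z_\sigma\ge1$. The variables $z_\sigma$ are uniformly bounded, and $\hat m_\sigma\in\cM$. The asymptotic independence of Step~1 gives the following three facts, each up to $o(1)$ in probability:
\begin{itemize}
\item the probability of the state $\sigma$ in $G^+$, divided by $\pi(\sigma)$, is $z_\sigma/\bar z$;
\item the marginal of $o$ in $G^+$, given $\sigma$, is $\hat m_\sigma$;
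\item the marginal of a uniformly chosen vertex $v$ in $G^+$, given $\sigma$, is $m_v^\sigma$.
\end{itemize}
By the last fact, the empirical measures $\mu_\sigma$ and $\nu_{\sigma\tau}$ are asymptotically the same in $G$ and in $G^+$.

Let $g$ be a continuous function on $\cM^2$, and $H$ a continuous function of a probability measure on $\cM^2$. The laws of $n$ and $n+1$ are at total variation distance $1/L$. So $\E[H(\nu_{\sigma\tau})\nu_{\sigma\tau}(g)]$ changes by $o(1)$ if we compute it in $G^+$. There, by exchangeability, we may replace $\nu_{\sigma\tau}(g)$ by the value of $g$ at the pair of marginals of $o$. The three facts above then give
\begin{equation}\label{eq:cav2}
\E\big[H(\nu_{\sigma\tau})\,\nu_{\sigma\tau}(g)\big]=\E\Big[H(\nu_{\sigma\tau})\,\frac{z_\sigma z_\tau}{\bar z^2}\,g(\hat m_\sigma,\hat m_\tau)\Big]+o(1).
\end{equation}
The same argument with a single state, and with $g$ and $H$ defined on $\cM$ and on its probability measures, gives
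\begin{equation}\label{eq:cav1}
\E\big[H(\mu_\sigma)\,\mu_\sigma(g)\big]=\E\Big[H(\mu_\sigma)\,\frac{z_\sigma}{\bar z}\,g(\hat m_\sigma)\Big]+o(1).
\end{equation}

Given $G,\sigma,\tau$, the pairs $(m^\sigma_{v_i},m^\tau_{v_i})$ are asymptotically a Poisson sample with law $\nu_{\sigma\tau}$. Take $g,H\ge0$, use $\bar z\ge1$, and pass to the limit. Since $H$ is arbitrary, for each continuous $g\ge0$ we have almost surely
\begin{equation}\label{eq:sub}
\mu(g)\le\E_\mu\big[z\,g(\hat m)\big],\qquad\text{respectively}\qquad\nu(g)\le\E_\nu\big[zz'\,g(\hat m,\hat m')\big].
\end{equation}
Here the right-hand sides are expectations over the Poisson sample, as in Section~\ref{sec:rec}. The choices $g=P$ and $g=Y$ give $\alpha\le t$ and $1-\gamma\le r$.

\emph{Step 3: tameness.} From now on we use the additional hypotheses. We claim that $\E_\mu P^2\le128/c$ almost surely. This is clear if $\alpha<128/c$, so assume \eqref{eq:gap}.

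Let $S$ and $S'$ be conditionally independent samples from the same state $\sigma\sim\pi$. Each of them is a Gibbs sample, so both lie in $\cA_\delta$ w.h.p. Given $G$ and $S$, the probability that $S'\in\cA_\delta$ and $|S\cap S'|\ge128N/c$ is at most $Z_S/(Z\pi(\sigma))$. W.h.p.\ we have
\[
\pi(\sigma)\ge4^{-K}/N=e^{-o(N)},\qquad Z=e^{NF(\theta,\eps)+o(N)} .
\]
By Lemma~\ref{lem:overlap}, Markov's inequality and \eqref{eq:gap}, the ratio $Z_S/(Z\pi(\sigma))$ tends to $0$ in probability. So $|S\cap S'|<128N/c$ w.h.p. The claim follows, because the conditional expectation of $|S\cap S'|$ given $G$ and $\sigma$ is $\sum_v(P^\sigma_v)^2$.

Next, take $g=Y^4$ in \eqref{eq:sub}. Since $z\ge1$ and $r\le2$, we get $\E_\mu Y^4\le16\,\E_\mu W_1^4$. By Lemma~\ref{lem:moment}, $\mu$ is almost surely tame, and so is the other marginal of $\nu$.

We can now bound $t$. Let $\xi=\bar z-1$. We have $\E\xi\to t$. By Jensen's inequality and \eqref{eq:basic}, $\limsup\E\xi^2\le Ct^2$ with $C$ absolute. Equation \eqref{eq:cav1} with $H=1$ and $g=P$ gives $\E[\xi/(1+\xi)]\to\alpha$. The Cauchy--Schwarz inequality
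\[
(\E\xi)^2\le\E\Big[\frac{\xi}{1+\xi}\Big]\ \E\big[\xi(1+\xi)\big]
\]
then yields $t\le\alpha(1+Ct)$. As $\alpha<\bar\alpha$, we conclude that $t\le4\alpha/3\le\bar t$.

\emph{Step 4: contraction.} Apply \eqref{eq:sub} with $g=d$, and then \eqref{eq:c1} with equal parameters. This gives $\nu(d)\le\nu(d)/16$, so $\nu$ is almost surely carried by the diagonal. It follows that $\E|z_\sigma-z_\tau|\to0$, and hence that $z_\sigma/\bar z\to1$ in probability. In the limit, \eqref{eq:cav1} becomes
\[
\E\big[H(\mu)\,\mu(g)\big]=\E\big[H(\mu)\,(\cT_{t,r}\mu)(g)\big]
\]
for all continuous $H$ and $g$. Thus $\mu=\cT_{t,r}\mu$ almost surely.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Choose regular points $(\theta_j,\eps_j)\to(\theta,0)$, and mark with an index $j$ the quantities attached to them. The convex functions $F(\cdot,\eps)$ converge to $f$ locally uniformly, and $f$ is differentiable at $\theta$. Therefore
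\[
F(\theta_j,\eps_j)\to f(\theta),\qquad\alpha_j\to\alpha,\qquad r_j\to r:=ce^{\vartheta-c\alpha}.
\]
Convexity in $\ln\eps$ gives $\eps_j\beta_j\le F(\theta_j,e\eps_j)-F(\theta_j,\eps_j)\to0$.

(a) Fix a large $j$. By \eqref{eq:conc}, w.h.p.\ half of the Gibbs mass is carried by sets with $|S|/N=\alpha_j+o(1)$ and $\ell(S)\le\eta N$. Each of these has weight at most $e^{N(\theta_j\alpha_j+\chi(\alpha_j))+o(N)}$, whereas $Z=e^{NF(\theta_j,\eps_j)+o(N)}$.

(b) By \eqref{eq:param} and Lemma~\ref{lem:cavity},
\[
\gamma_j^2=\frac{\eps_j^2r_j}{2ct_j}\le\frac{\eps_j^2r_j}{2c\alpha_j}\longrightarrow0 .
\]
Since $1-\gamma_j\le r_j$, we get $r\ge1$, which is the claim.

(c) Here $r<e^{1/2}<2$, so the second part of Lemma~\ref{lem:cavity} applies for large $j$. It gives $t_j\to0$ and tame fixed points, for which $1\ge\E Y\ge r_j(1-Ct_j)$ by \eqref{eq:basic}. Hence $r\le1$, that is, $\vartheta\le-\ln c$.

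(d) We have $r<e^{1/2}(1+C\bar t)<2$. By \eqref{eq:Phi}, $\Sigma>\max\{0,\Phi(\alpha)-32\alpha\}$. So \eqref{eq:gap} holds for a fixed small $\delta$ and all large $j$. Lemma~\ref{lem:cavity} provides tame fixed points of $\cT_{t_j,r_j}$ with $\E P=\alpha_j$ and $\E Y=1-\gamma_j$, and $\gamma_j\to0$ as in (b). Let $t\le\bar t$ be a limit point of $(t_j)$. Lemma~\ref{lem:fixed} gives $r=r(t)$ and $\alpha=a(t)$, which means that $\vartheta=\Theta(\alpha)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:sets}}

\emph{Proof of (i).} Fix $\alpha_0\in(0,h)$ and $0<\eta<h-\alpha_0$. Let $\chi'$ be the continuous function that equals $\Theta$ on $[0,\alpha_0]$, is affine on $[\alpha_0,\alpha_0+\eta]$, and equals $-\ln c-1$ afterwards. Then $\chi'\le\Theta$, and hence $\chi\le-s$, on $[0,\bar\alpha]$. Choose a point of differentiability $\theta$ of $f$ with
\[
0<\theta<\min\{1/2,\ \eta,\ s(\alpha_0)/\alpha_0\},
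\]
and use the notation of Proposition~\ref{prop:key}.

If $\alpha=0$, then $\vartheta=\Theta(0)+\theta$, contradicting (c). If $\alpha\ge\alpha_0+\eta$, then $\vartheta+\ln c<0$, contradicting (b). So $0<\alpha<\alpha_0+\eta$. Since $f\ge0$, we have
\[
\Sigma\ge s(\alpha)-\theta\alpha .
\]
If $\alpha\le\alpha_0$, concavity gives $s(\alpha)/\alpha\ge s(\alpha_0)/\alpha_0>\theta$, so that $\Sigma>\max\{0,s(\alpha)-\alpha\}$. But in this case $\vartheta=\Theta(\alpha)+\theta$, contradicting (d).

Therefore $\alpha_0<\alpha<\alpha_0+\eta$ and $\Sigma\ge s(\alpha)-\eta$. As $s$ is continuous and $\eta$ is arbitrarily small, (i) follows from (a).

\medskip

\emph{Proof of (ii).} Now take $\chi'$ continuous, equal to $\Theta$ on $[0,h]$, with values in $[0,\Theta(h)]$ on $[h,\infty)$, and with $\int_h^\infty\chi'\le\eta$. Then
\[
-s_+\le\chi\le\eta-s_+,\qquad\chi'\le\ln c+1,\qquad\chi'\le\Theta\ \text{ on }[0,\bar\alpha].
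\]
We claim that $f(0)\le\eta$. Otherwise there is a point of differentiability $\theta<0$ with $f(\theta)>\eta$. Since $f$ is convex and tends to $0$ at $-\infty$, we have $\alpha>0$. By (b), $c\alpha\le2\ln c+1$, so $\alpha<\bar\alpha$. Moreover
\[
\Sigma>\eta-\chi(\alpha)\ge s_+(\alpha),\qquad\vartheta<\Theta(\alpha),
\]
which contradicts (d). This proves the claim.

Consequently there is $\eps>0$ such that, at $\theta=0$, w.h.p.\ $Z\le e^{2\eta N}$. An admissible set with $|S|=k$ and $\ell(S)\le\delta_NN$ has weight at least $e^{-Ns_+(k/N)}(\eps/2)^{\delta_NN}$. This proves (ii), with $3\eta$ in place of $\eta$.

\medskip

\emph{Proof of (iii).} By continuity of $h$, choose $\rho>0$ such that
\[
\frac{h(c)+\eta}{1+\rho}>h\big((1+\rho)c\big).
\]
Let $G^*=G(\lceil(1+\rho)N\rceil,p)$. By (ii) applied to $G^*$, w.h.p.\ this graph has at most $e^{o(N)}$ admissible sets with $|S|\ge(h(c)+\eta)N$ and $\ell(S)\le\delta_NN$. We can realise $G$ as the subgraph of $G^*$ induced by a uniform set of $N$ vertices. Each of these admissible sets is contained in $G$ with probability at most $(1+\rho)^{-h(c)N}$. A union bound completes the proof. \qed

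\subsection{From unions of paths to induced cycles}\label{sec:cycles}

We prove Theorem~\ref{th:main} in a form that tolerates small perturbations. Let $G=G(N,p)$, and let $G'$ be a random multigraph on the same vertices. Suppose that w.h.p.
\begin{equation}\label{eq:close}
G'-D=G-D\quad\text{for some set $D$ of $o(N)$ vertices,}
\end{equation}
where $D$ may depend on both graphs. We show that the two limits in Theorem~\ref{th:main} hold for $G'$.

Removing $D$ from an induced path or cycle of $G'$ leaves an admissible set of $G$ with at most $2|D|+2$ loose ends. Each admissible set arises from at most $2^{|D|}$ vertex sets in this way. The upper bounds therefore follow from Theorem~\ref{th:sets}(ii) and (iii).

For the lower bounds, fix $\alpha\in(0,h)$ and a small $\eta>0$ with $1/\eta$ an integer. We write $o_\eta(1)$ for quantities that tend to $0$ with $\eta$. Let $M$ be a large multiple of $1/\eta$, to be chosen below.

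Set aside a set $U$ of $\lfloor\eta N\rfloor$ vertices, and expose $G-U$ and $G[U]$. W.h.p.\ the set $U_0$ of isolated vertices of $G[U]$ has size at least $\eta e^{-c}N/2$. Apply Theorem~\ref{th:sets}(i) to $G-U$, and recall that $s$ and $h$ are continuous in $c$. W.h.p.\ we find a family $\mathcal S$ of at least $e^{N(s(\alpha)-o_\eta(1))}$ admissible sets of $G-U$, each with $(\alpha+o_\eta(1))N$ vertices and at most $\eta N/M$ components.

Fix $S\in\mathcal S$. Deleting at most $2\eta N$ vertices of $S$ leaves $q$ pairwise non-adjacent induced paths of exactly $M$ vertices, with $\alpha N/2\le qM\le N$. Orient these paths. Say that $u\in U_0$ \emph{connects} a path $A$ to another path $A'$ if $u$ has exactly two neighbours in the union of the $q$ paths, one among the last $\eta M$ vertices of $A$ and one among the first $\eta M$ vertices of $A'$.

Let $k=\lceil\eta q\rceil$, and consider two disjoint families of $k$ paths. Independently of each other, the vertices of $U_0$ connect a path of the first family to a path of the second with probability at least
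\[
(\eta^2qM)^2\,p^2(1-p)^N .
\]
This is bounded below by a positive constant that does not depend on $M$. By Chernoff's bound, there is $\kappa=\kappa(c,\alpha,\eta)>0$ such that at least $\kappa N$ vertices do so, except with probability $e^{-\kappa N}$. There are at most $4^{N/M}$ pairs of families. Taking $M>2/\kappa$, we see that with probability $1-o(1)$, uniformly in $S$, every pair has at least $\kappa N$ connecting vertices. Call $S$ \emph{good} in this case. By Markov's inequality, w.h.p.\ at least half of the sets in $\mathcal S$ are good.

Let $S$ be good. Form a digraph on the $q'=q-o(N)$ paths that avoid $D$, with an arc from $A$ to $A'$ whenever a vertex of $U_0\setminus D$ connects $A$ to $A'$. There is an arc from any set of $k$ paths to any disjoint set of $k$ paths. As in \cite{BKS}, run a depth-first search until the finished set and the unvisited set have the same size. No arc goes from the former to the latter, so both have fewer than $k$ elements. The stack is thus a directed path on at least $q'-2k$ elements. An arc from its last $k$ elements to its first $k$ elements closes a directed cycle on at least $q'-4k$ elements.

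Follow this cycle, entering and leaving each path at the neighbours of the connecting vertices. These vertices are distinct and pairwise non-adjacent, and each has exactly two neighbours on the paths. We therefore obtain an induced cycle of $G-D$, and hence of $G'$. Its vertex set differs from $S$ in $O(\eta N)$ vertices, so a given cycle arises from at most $e^{o_\eta(1)N}$ sets $S$.

We have shown that w.h.p.\ $G'$ has at least $e^{N(s(\alpha)-o_\eta(1))}$ induced cycles of length $(\alpha+o_\eta(1))N$. Deleting one vertex from such a cycle gives an induced path. Since $\alpha\in(0,h)$ is arbitrary and $s(\alpha)>0$, both lower bounds follow. The choice $G'=G$ proves Theorem~\ref{th:main} for $G(N,p)$. \qed

\section{Comparison with the first moment and depth-first bounds}\label{sec:comp}

We first prove \eqref{eq:exp}; all implicit constants are absolute. Consider the fixed point of Lemma~\ref{lem:fixed}. By \eqref{eq:basic}, it satisfies $\|P\|=O(\bar t)$. By \eqref{eq:prod}, for $|x|=|y|=1$,
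\[
\E[W(x)W(y)]=\exp\Big(x+y+c\,\E P^2-(x+y)\E[PY]+\frac{xy}{c}\E Y^2\Big).
\]
The last two terms in the exponent are $O(\bar t)$, and so is $(c\,\E P^2)^2$. Thus
\[
\E[W_jW_k]=1+c\,\E P^2+O(\bar t)\qquad(j,k\in\{1,2\}).
\]
Since $\E P^2=t^2\E W_2^2+O(t^3)$, we get $c\,\E P^2=ct^2+O(\bar t)$. Moreover
\[
\frac1{r(t)}=1-t\,\E[W_1W_2]+O(t^2),\qquad a(t)=t+O(t^2).
\]
Hence $\ln r(t)=a(t)+c\,a(t)^3+O(\bar t^{\,2})$. Integrating \eqref{eq:Theta}, we find
\[
\frac{s(\alpha)}{\alpha}=\ln c-\frac{(c+1)\alpha}{2}-\frac{c\alpha^3}{4}+O(\bar t^{\,2}),
\]
and solving $s(h)=0$ gives \eqref{eq:exp}.

The expected number of induced cycles of length $k=\lfloor\alpha N\rfloor$ is
\[
\frac{N!}{(N-k)!\,2k}\,p^k(1-p)^{\binom k2-k}.
\]
Its exponential rate is $\alpha\ln c-(c+1)\alpha^2/2+O(\alpha^3)$, which vanishes at
\[
h_1(c)=\frac{2\ln c}{c+1}+O\Big(\frac{\ln^2c}{c^3}\Big).
\]
So $h_1(c)-h(c)\sim4\ln^3c/c^3$. For $h(c)<\alpha<h_1(c)$, the expected number of induced cycles of length $\lfloor\alpha N\rfloor$ is exponentially large, and yet w.h.p.\ there are none.

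The depth-first constructions of \cite{Luc,Suen,EFMN} reach the density $(1+o_c(1))\ln c/c$. To first order this is the zero of $\Theta$, where $s$ is maximal. These algorithms thus stop near the length at which induced cycles are most numerous, which is about half of the maximal length.

\section{Extension to the configuration model}\label{sec:config}

Let $\mathscr{\mathbf d}^{(N)}$ be a sequence of $N$ nonnegative integers with even sum. The configuration model $\mathcal C(\mathbf d^{(N)})$ is the multigraph obtained by giving vertex $i$ a number $d_i^{(N)}$ of half-edges and matching all half-edges uniformly at random.

\begin{prop}
Let $c>c_0$. Suppose that the empirical distribution of $\mathbf d^{(N)}$ converges to $\mathrm{Poisson}(c)$, together with its second moment. Then the two limits of Theorem~\ref{th:main} hold for $\mathcal C(\mathbf d^{(N)})$, whether or not it is conditioned to be simple. They also hold for $G(N,m)$ when $2m/N\to c$.
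\end{prop}

\begin{proof}
By Section~\ref{sec:cycles}, it suffices to couple each model with some $G(N,p)$, $Np\to c$, so that they differ in $o(N)$ edges up to relabelling. Indeed, \eqref{eq:close} then holds with $D$ the set of endpoints of these edges. For $G(N,m)$, such a coupling is given by the random graph process.

Consider the multigraph with an independent $\mathrm{Poisson}(c/N)$ number of edges between each pair of vertices, and a $\mathrm{Poisson}(c/2N)$ number of loops at each vertex. Erasing loops and repeated edges, whose expected number is bounded, gives $G(N,1-e^{-c/N})$. Given its degrees, this multigraph is a configuration model. Its empirical degree distribution converges to $\mathrm{Poisson}(c)$, together with its mean. After relabelling, its degree sequence is therefore w.h.p.\ within $\ell^1$ distance $o(N)$ of $\mathbf d^{(N)}$.

In a uniform matching, remove two given half-edges and, unless they were matched together, join their partners. The result is a uniform matching of the remaining half-edges. After $o(N)$ such operations, our two configuration models have the same degree sequence, and can be coupled to be equal. This gives the required coupling.

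Finally, the assumption on the second moment keeps the probability that $\mathcal C(\mathbf d^{(N)})$ is simple bounded away from $0$ \cite{Jan}. Convergence in probability is therefore preserved by the conditioning.
\end{proof}

\end{document}
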